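\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}_{+}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sump}{\sideset{}{'}\sum}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Vorono\"{\i}'s conjecture on summation formulas]{Vorono\"{\i}'s conjecture on summation formulas for arbitrary arithmetical functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 11M41; Secondary 11A25, 30E10, 43A20.\\
\textit{Keywords and phrases.} Vorono\"{\i} summation formula, arithmetical functions, Dirichlet series, Dirichlet convolution, Carleman approximation, Szeg\H{o}'s theorem.}

\begin{abstract}
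Vorono\"{\i} conjectured in 1904 that every arithmetical function $a(n)$ satisfies a summation formula with an analytic kernel, in which the coefficients $a(n)$ occur on both sides. We determine exactly the functions for which this is true. The only obstruction is an absolutely convergent linear relation between the Dirichlet series of $a(n)$ and its partial sums. For a bounded integer-valued function, the conjecture holds if and only if the Dirichlet series is not a quotient of two Dirichlet polynomials. The same criterion applies to all arithmetical functions when the test functions are smooth and compactly supported. In particular, the conjecture is true for the functions of M\"obius, Liouville, von Mangoldt and Euler and for the characteristic function of the primes, and it is false for the partition function.
\end{abstract}
\maketitle

\section{Introduction}
In 1904, in the course of his work on the divisor problem, Vorono\"{\i} \cite{voronoi} proved that the divisor function $a(n)=d(n)$ satisfies the identity
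\begin{equation}\label{vf}
\sump_{u\le n\le v}a(n)f(n)=\int_u^v f(x)\delta(x)\,dx+\sum_{n=1}^{\infty}a(n)\int_u^v f(x)\alpha(nx)\,dx,
\end{equation}
where
\begin{equation*}
\delta(x)=\log x+2\gamma,\qquad \alpha(x)=4K_0(4\pi\sqrt{x})-2\pi Y_0(4\pi\sqrt{x}).
\end{equation*}
Here $\gamma$ is Euler's constant, $K_0$ and $Y_0$ are Bessel functions, and the prime indicates that a term with $n=u$ or $n=v$ is halved. The Poisson summation formula has the same shape, with $a(n)=1$, $\delta(x)=1$ and $\alpha(x)=2\cos 2\pi x$. So does the formula for the number of representations of $n$ as a sum of two squares, with $\delta(x)=\pi$ and $\alpha(x)=\pi J_0(2\pi\sqrt x)$. Vorono\"{\i} expected these to be instances of a general law (see also \cite{berndtsurvey, ms1}).\\

\textbf{Vorono\"{\i}'s conjecture.} \textit{Given an arithmetical function $a(n)$, there are functions $\alpha(x)$ and $\delta(x)$, analytic for $x>0$ and depending only on $a(n)$, such that \eqref{vf} holds whenever $0<u<v<\infty$ and $f$ is continuous on $[u,v]$ with only finitely many maxima and minima.}\\

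The formula for $d(n)$ was proved again, under various hypotheses on $f$, by Koshliakov \cite{koshliakov}, Dixon and Ferrar \cite{dixonferrar} and Wilton \cite{wilton}. Ferrar \cite{ferrar} and Guinand \cite{guinand} traced such formulas to the functional equation of the Dirichlet series
\begin{equation*}
D(s):=\sum_{n=1}^{\infty}\frac{a(n)}{n^{s}},
\end{equation*}
the kernel $\alpha$ being an inverse Mellin transform of $D(1-s)/D(s)$. Ribeiro \cite{ribeiro} gives a recent account of this mechanism. It was developed for Hecke's functional equation by Chandrasekharan and Narasimhan \cite{cn}, and Berndt \cite{berndtV} obtained summation formulas for a large class of Dirichlet series with functional equations. Miller and Schmid \cite{ms2} found the analogue for $GL(3)$. Gon\c{c}alves \cite{goncalves} and Vedana \cite{vedana} have classified summation formulas in which the kernel is that of the Fourier transform and the nodes and weights are allowed to vary.

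Every case of the conjecture known to us comes from a functional equation. Even when one is available, it need not lead to \eqref{vf}. For instance, Chorge and Dixit \cite{chorgedixit} have derived formulas of Vorono\"{\i} type for the M\"obius and Liouville functions, but these contain sums over the zeros of $\zeta(s)$. In this paper we decide the conjecture for every arithmetical function. No functional equation is assumed, and $D(s)$ need not converge anywhere.

Some restriction on $a(n)$ is needed. If $a(n)=0$ for all $n>1$, then the right side of \eqref{vf} is an integral and cannot equal $f(1)$ for all $f$. To describe the general obstruction, let $\Q$ be the group of positive rational numbers, and extend arithmetical functions to $\Q$ by zero. For functions on $\Q$, put
\begin{equation}\label{conv}
(\lambda*\omega)(y):=\sum_{r\in\Q}\lambda(r)\,\omega(y/r),\qquad \|\lambda\|:=\sum_{r\in\Q}|\lambda(r)|.
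\end{equation}
We assume throughout that $a$ is not identically zero. Its $N$th \emph{section} $a_N$ is the function that equals $a(n)$ for $n\le N$ and vanishes elsewhere.

We call $a$ \emph{rational} if $q*a$ has finite support for some arithmetical function $q\ne0$ of finite support. This says that $D(s)$ is formally a quotient of two Dirichlet polynomials. We call $a$ \emph{quasi-rational} if there are a number $K>1$ and functions $\lambda,\lambda_1,\lambda_2,\dots$ on $\Q$, all vanishing outside $[1/K,K]$, such that
\begin{equation}\label{qr}
\lambda*a=\sum_{N=1}^{\infty}\lambda_N*a_N,\qquad \lambda\neq0,\qquad \|\lambda\|+\sum_{N=1}^{\infty}\|\lambda_N\|<\infty.
\end{equation}
The last condition makes the first series absolutely convergent at each point of $\Q$. Every rational function is quasi-rational, by Lemma \ref{basic} below. Our main result is the following.

\begin{theorem}\label{main}
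For any arithmetical function $a\ne0$, the following are equivalent.
\begin{itemize}
\item[(i)] Vorono\"{\i}'s conjecture is true for $a$.
\item[(ii)] The assertion of the conjecture holds with $\alpha$ and $\delta$ merely locally integrable on $(0,\infty)$.
\item[(iii)] There are $\alpha$ and $\delta$, both entire functions of $\log x$, such that \eqref{vf} holds for all $0<u<v<\infty$ and all continuous $f$ of bounded variation on $[u,v]$.
\item[(iv)] The function $a$ is not quasi-rational.
\end{itemize}
\end{theorem}

The kernels in (iii) live on the Riemann surface of the logarithm, as Vorono\"{\i}'s kernel for $d(n)$ does. Summation formulas are now usually stated for smooth test functions of compact support, and for these the answer is simpler.

\begin{theorem}\label{smooth}
Let $a\neq0$. If $a$ is not rational, there are $\alpha$ and $\delta$, both entire functions of $\log x$, such that
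\begin{equation}\label{vfs}
\sum_{n=1}^{\infty}a(n)f(n)=\int_0^\infty f(x)\delta(x)\,dx+\sum_{n=1}^{\infty}a(n)\int_0^\infty f(x)\alpha(nx)\,dx
\end{equation}
for every Lipschitz function $f$ with compact support in $(0,\infty)$. If $a$ is rational, then no locally integrable $\alpha$ and $\delta$ satisfy \eqref{vfs} for all $f\in C_c^\infty(0,\infty)$.
\end{theorem}

The remaining results make condition (iv) of Theorem \ref{main} explicit. For bounded integer-valued functions, the two notions of rationality coincide.

\begin{theorem}\label{integer}
Let $a\neq0$ be bounded and integer-valued. Then Vorono\"{\i}'s conjecture is true for $a$ if and only if $D(s)$ is not a quotient of two Dirichlet polynomials.
\end{theorem}

\begin{corollary}\label{sets}
Let $a$ be bounded and integer-valued, and suppose that infinitely many primes divide some $n$ with $a(n)\ne0$. Then Vorono\"{\i}'s conjecture is true for $a$.
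\end{corollary}

This applies to the M\"obius and Liouville functions and to the characteristic functions of the squarefree numbers, the cubes and the primes. In the last case $D(s)$ has the imaginary axis as a natural boundary \cite{lw}. On the other hand, Theorem \ref{integer} shows that the conjecture is false for the characteristic function of the powers of $2$.

For unbounded functions, it is enough that the values at the primes $p$ are not too small on average.

\begin{theorem}\label{primes}
Suppose that, as $X\to\infty$ along some sequence, the sum $\Sigma(X):=\sum_{X<p\le 2X}|a(p)|$ is positive and, for each fixed integer $k\ge1$,
\begin{equation}\label{primecond}
\sum_{X<p\le 2X}|a(kp)|+\max_{n\le kX}|a(n)|=O_k\big(\Sigma(X)\big).
\end{equation}
Then Vorono\"{\i}'s conjecture is true for $a$.
\end{theorem}

Since there are $\gg X/\log X$ primes in $(X,2X]$, this covers the von Mangoldt function $\Lambda(n)$, Euler's function $\varphi(n)$, the divisor functions $d_k(n)$, the sums $\sigma_z(n)$ for real $z$, and the number of prime factors of $n$. In the opposite direction we have the following test.

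\begin{theorem}\label{fail}
Let $q\ne0$ be an arithmetical function of finite support. Suppose that for each $n$ with $(q*a)(n)\neq0$ there is a positive integer $m(n)\asymp n$ with $a(m(n))\ne0$, and that the sum of $|(q*a)(n)/a(m(n))|$ over these $n$ converges. Then Vorono\"{\i}'s conjecture is false for $a$.
\end{theorem}

For the partition function, the Hardy--Ramanujan formula \cite{hr} shows that $\sum p(n)/p(2n)$ converges. Thus $p(n)$ has no formula \eqref{vf}, although by Theorem \ref{smooth} and Lemma \ref{basic} it has a formula \eqref{vfs}. Polynomial growth does not rule out this behavior. Let $a(n)=n^{\theta}$ when $n$ is a power of $2$, and let $a(n)=1$ otherwise. For $\theta<1$ the conjecture is true by Theorem \ref{primes}. For $\theta>1$ it is false by Theorem \ref{fail}, applied with $\sum q(n)n^{-s}=1-2^{\theta-s}$ and with $m(n)$ the power of $2$ in $(n/2,n]$.

The kernel is built in three steps. We first reproduce the point masses $a(n)$ on a long interval by a discrete kernel supported far from the origin. This is possible as soon as $a$ is not rational. If $a$ is not quasi-rational, a duality argument also lets us control all the partial sums of the resulting series. We then smooth infinitely many such kernels at finer and finer scales and add them, as in Menshov's \cite{menshov} construction of series from blocks with controlled partial sums. Finally, we make the kernel analytic by Carleman's method \cite{carleman}.

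Section 2 sets up the notation and contains three lemmas. The negative halves of Theorems \ref{main} and \ref{smooth}, together with Theorem \ref{fail}, are proved in Section 3. Section 4 constructs the discrete kernels, and Section 5 completes the proofs of Theorems \ref{main} and \ref{smooth}. Theorems \ref{integer} and \ref{primes} and Corollary \ref{sets} are proved in Section 6. We close with some questions in Section 7.

\section{Notation and tools}
For $j\ge0$ let $W_j:=[e^{-j},e^{j}]$. The characteristic function of a set $S$ is $\one_S$, and $\one_r:=\one_{\{r\}}$. Let $\cL$ be the space of functions $\nu$ on $\Q$ with $\|\nu\|<\infty$ that vanish outside a compact subinterval of $(0,\infty)$. Let $\cE$ be the space of entire functions of $\log x$. We use \eqref{conv} also when $\omega$ is a function on $(0,\infty)$, and then $y$ may be any positive number.

Put $c(n):=a(n)/n$, with sections $c_N$. Multiplication by $1/y$ respects convolution, and it changes the norm of a function supported in $[1/K,K]$ by a factor of at most $K$. Hence $c$ is rational, or quasi-rational, exactly when $a$ is.

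For a function $B$ on $(0,\infty)$ or on $\Q$, define
\begin{equation*}
(T_NB)(x):=\sum_{n\le N}c(n)B(nx),\qquad TB=T_\infty B:=\lim_{N\to\infty}T_NB,
\end{equation*}
whenever the limit exists. If $B(x)=x\alpha(x)$ and $G(x)=x\delta(x)$, then the $N$th partial sum of the right side of \eqref{vf} is
\begin{equation}\label{partial}
\int_u^v f(x)\big(T_NB(x)+G(x)\big)\frac{dx}{x}.
\end{equation}
Let $\nu\in\cL$. On any compact subinterval of $(0,\infty)$, the functions $T_N\nu$ are summable, and they coincide with $T\nu$ for all large $N$. If $\omega$ belongs to $\cL$, or is continuous with compact support in $(0,\infty)$, then
\begin{equation}\label{commute}
T_N(\nu*\omega)=(T_N\nu)*\omega\qquad(1\le N\le\infty).
\end{equation}

\begin{lemma}\label{triangular}
Let $b\ne0$ be an arithmetical function, let $m$ be the least integer with $b(m)\ne0$, and let $L>1$. There is an $\eta>0$ such that every bounded function $H$ on $(0,\infty)$ that vanishes outside $[1/L,L]$ satisfies
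\begin{equation*}
\sup_{m/L\le x\le mL}|(b*H)(x)|\ge\eta\sup|H|.
\end{equation*}
\end{lemma}

\begin{proof}
Call the left side $S$. For $1/L\le x\le L$,
\begin{equation*}
b(m)H(x)=(b*H)(mx)-\sum_{m<n\le mL^2}b(n)H(mx/n).
\end{equation*}
Let $s_i$ be the supremum of $|H(x)|$ for $x<L^{-1}(1+1/m)^i$. Then $s_0=0$, and the identity gives $|b(m)|s_{i+1}\le S+s_i\sum_{n\le mL^2}|b(n)|$. After a number of steps depending only on $m$ and $L$, we have $s_i=\sup|H|$.
\end{proof}

Taking $b=a$ and $H(x)=\lambda(1/x)$, extended by zero to irrational $x$, we obtain for $\lambda\in\cL$ the implication
\begin{equation}\label{nojump}
\sum_{x\in\Q}\lambda(x)a(rx)=0\ \text{ for all } r\in\Q\quad\Longrightarrow\quad\lambda=0.
\end{equation}

\begin{lemma}\label{basic}
\textup{(i)} If the identity in \eqref{qr} holds at all sufficiently large points of $\Q$, and the other conditions are unchanged, then $a$ is quasi-rational. In particular, rational functions are quasi-rational.

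\textup{(ii)} If $a$ is rational, then only finitely many primes divide some $n$ with $a(n)\ne0$.
\end{lemma}

\begin{proof}
(i) The difference $\omega$ of the two sides of the identity belongs to $\cL$. Let $m$ be least with $a(m)\ne0$. Then $a_m=a(m)\one_m$, so that $\omega=\omega'*a_m$ with $\omega'(x)=\omega(mx)/a(m)$. We add $\omega'$ to $\lambda_m$ and increase $K$.

(ii) Let $q\neq0$ and $q*a$ have finite support, and let $p$ divide no member of either support. If $a'$ is the restriction of $a$ to the multiples of $p$, then $q*a'=0$. Dirichlet convolution has no zero divisors, and so $a'=0$.
\end{proof}

The next lemma is a standard form of Carleman's approximation theorem \cite{carleman}. We recall its deduction from Mergelyan's theorem \cite[Theorem 20.5]{rudinrc}. The latter states that if a compact set $E\subset\mathbb{C}$ has connected complement, then every function continuous on $E$ and holomorphic in its interior is a uniform limit of polynomials on $E$.

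\begin{lemma}\label{carl}
Let $f$ and $w>0$ be continuous on $(0,\infty)$. There is an $F\in\cE$ with $|F-f|\le w$ on $(0,\infty)$. If $f$ vanishes on $W_j$ for an integer $j\geq0$, and $\eta>0$, we may also require that $|F(e^z)|\le\eta$ for all complex $z$ with $|z|\le j$.
\end{lemma}

\begin{proof}
The first assertion follows from the second, applied to $f-f(1)$ with $j=0$. Write $g(t)=f(e^t)$. Choose $\epsilon_k>0$ so that $\sum_{i\ge k}\epsilon_i\le\min(\eta,\min_{W_{k+1}}w)$ for all $k\ge j$, and put $P_j=0$. Suppose that $P_k$ is a polynomial with $P_k(\pm k)=g(\pm k)$. Consider the function that equals $P_k$ on the disc $|z|\le k$ and equals $g$ on the two real segments $k\le|t|\le k+1$. By Mergelyan's theorem, followed by the addition of a small linear function, it is within $\epsilon_k$ of a polynomial $P_{k+1}$ that agrees with $g$ at $\pm(k+1)$. Then $F(e^z)=\lim P_k(z)$ has the required properties.
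\end{proof}

\section{The obstruction to a summation formula}
A relation \eqref{qr} expresses a function with jumps as a uniform limit of continuous functions. We now make this precise.

\begin{proof}[Proof of Theorem \textup{\ref{main}}, \textup{(ii)}$\Rightarrow$\textup{(iv)}]
Let $\alpha$ and $\delta$ be as in (ii). For $u,v>0$ and $N\ge0$, put
\begin{equation*}
S_N(u,v):=\sum_{n\le N}a(n)\int_u^v\alpha(nt)\,dt,\qquad M(x):=\sump_{n\le x}a(n).
\end{equation*}
Each $S_N$ is continuous. Taking $f=1$ in \eqref{vf} gives
\begin{equation*}
S_N(u,v)\longrightarrow S(u,v):=M(v)-M(u)-\int_u^v\delta(t)\,dt\qquad(N\to\infty).
\end{equation*}
We claim that the $S_N$ are uniformly bounded for $u,v\in W_k$, for each $k\geq1$. The continuous functions of bounded variation on $W_k$ form a Banach space under the norm $\sup|f|+\operatorname{Var}f$. Each of them is a linear combination of continuous strictly increasing functions, to which \eqref{vf} applies. By the Banach--Steinhaus theorem, the functionals $f\mapsto\sum_{n\le N}a(n)\int_{W_k}f(t)\alpha(nt)\,dt$ have bounded norms. The characteristic function of a closed interval is a pointwise limit of piecewise linear functions of norm at most $3$, and the claim follows.

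Suppose that $c$ satisfies a relation \eqref{qr}. Fix $r>0$ and put $\Phi(y)=\int_y^{ry}\alpha(t)\,dt$, so that $S_N(x,rx)=\sum_{n\le N}c(n)\Phi(nx)$. Evaluate the relation at $y$, multiply by $\Phi(y)$, and sum over all $y\le Y$ in $\Q$. All the sums converge absolutely, and we get
\begin{equation*}
\sum_{x}\lambda(x)S_{\lfloor Y/x\rfloor}(x,rx)=\sum_{N=1}^\infty\sum_x\lambda_N(x)S_{\min(N,\lfloor Y/x\rfloor)}(x,rx).
\end{equation*}
Letting $Y\to\infty$, we find by dominated convergence that
\begin{equation*}
\sum_{x}\lambda(x)S(x,rx)=\sum_{N=1}^\infty\sum_x\lambda_N(x)S_{N}(x,rx).
\end{equation*}
Both sides converge locally uniformly in $r$. The right side is therefore continuous, while the left side has the jump $\sum_x\lambda(x)a(rx)$ at each $r\in\Q$. By \eqref{nojump}, $\lambda=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{smooth}}, second assertion]
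Suppose that $q\ne0$ and $P=q*c$ have finite support, and that \eqref{vfs} holds on $C_c^\infty(0,\infty)$. For $f$ in this space put $\Phi(y)=\int_0^\infty f(t/y)\alpha(t)\,dt$. Applying \eqref{vfs} to $t\mapsto f(t/x)$ gives
\begin{equation*}
\sum_{n=1}^\infty c(n)\Phi(nx)=\sum_{n=1}^\infty a(n)f(n/x)-\int_0^\infty f(t/x)\delta(t)\,dt.
\end{equation*}
For large $Y$ we have $\sum_xq(x)\sum_{n\le Y/x}c(n)\Phi(nx)=\sum_yP(y)\Phi(y)$. Letting $Y\to\infty$, we obtain
\begin{equation*}
\sum_{r\in\Q}f(r)\sum_xq(x)a(rx)=\sum_yP(y)\Phi(y)+\sum_xq(x)\int_0^\infty f(t/x)\delta(t)\,dt.
\end{equation*}
The left side is the integral of $f$ against a discrete measure, and the right side is its integral against a locally integrable function. Both measures must vanish, and \eqref{nojump} gives $q=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{fail}}]
With $m=m(n)$ and $a_0=0$, we have $\one_n=a(m)^{-1}\one_{n/m}*(a_m-a_{m-1})$. Multiply this by $(q*a)(n)$ and sum over $n$. The hypotheses show that the result is a relation \eqref{qr} with $\lambda=q$. Now apply the implication (ii)$\Rightarrow$(iv) proved above.
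\end{proof}

\section{Discrete kernels supported far from the origin}
In this section we solve the equation $T\nu=a$ on a given interval, with $\nu\in\cL$ supported as far to the right as we please. We start with a criterion for rationality. For $t\in\mathbb{R}$ and any function $h$, write $h^t(x):=h(x)x^{it}$. This twist respects convolution.

\begin{lemma}\label{meanper}
Let $b$ be an arithmetical function. Suppose that there is a continuous $h\neq0$ on $(0,\infty)$ such that both $h$ and $g=b*h$ have compact support. Then $b$ is rational.
\end{lemma}

\begin{proof}
Let $h$ and $g$ be supported in $[1/L,L]$, where $L>1$. We first show that $b(n)=0$ whenever $n$ has a prime factor $p>L^4$.

Write $(h_1\star h_2)(x)=\int_0^\infty h_1(y)h_2(x/y)\,dy/y$, and put $H_t=h\star h^t$. The Mellin transform of $H_t$ is a product of two non-zero entire functions, so $H_t\ne0$. Both $H_t$ and
\begin{equation}\label{twistdiff}
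(b-b^t)*H_t=g\star h^t-h\star g^t
\end{equation}
are supported in $[L^{-2},L^2]$. Suppose that $m$ is the least multiple of a prime $p>L^4$ with $b(m)\ne0$. Let $\psi$ be the completely multiplicative function with $\psi(p)=e^{i}$ and $\psi(p')=1$ for all other primes $p'$. Then $m$ is the least integer at which $b'=b(1-\psi)$ does not vanish. Let $\eta$ be given by Lemma \ref{triangular} for $b'$ and $L^2$. The logarithms of the primes are linearly independent over $\mathbb{Q}$, so Kronecker's theorem provides a $t$ with
\begin{equation*}
\sum_{n\le mL^4}|b(n)|\,|n^{it}-\psi(n)|<\eta.
\end{equation*}
The function \eqref{twistdiff} vanishes on $[m/L^2,mL^2]$, because $m>L^4$. Hence the supremum of $|b'*H_t|$ on this interval is less than $\eta\sup|H_t|$. This contradicts Lemma \ref{triangular}.

Thus $b$ is supported on the set $\mathcal{S}$ of positive integers with no prime factor exceeding $L^4$. Its counting function $\Psi(X)$ is bounded by a power of $\log X$, and so $\Psi(L^3X)<2\Psi(X)$ for some $X\ge1$. Consider functions $q$ supported on $\mathcal{S}\cap[1,X]$. The requirement that $(q*b)(n)=0$ for $X<n\le L^3X$ imposes $\Psi(L^3X)-\Psi(X)$ linear conditions on $\Psi(X)$ unknowns, so it has a solution $q\ne0$. Write $q*b=P+R$, where $P$ is supported on $n\le X$ and $R$ on $n>L^3X$. Then
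\begin{equation*}
R*h=q*g-P*h.
\end{equation*}
The left side vanishes for $x\le L^2X$ and the right side vanishes for $x>LX$. Hence $R*h=0$. By Lemma \ref{triangular}, $R=0$.
\end{proof}

\begin{lemma}\label{exact}
Suppose that $a$ is not rational. For any $K,Y>1$ there is a $\rho\in\cL$, supported in $[Y,\infty)$, such that $T\rho=\one_1$ on $\Q\cap[1/K,K]$.
\end{lemma}

\begin{proof}
Put $W=\Q\cap[1/K,K]$. We first show that there are $Z>Y$ and $\eta>0$ such that
\begin{equation}\label{lower}
\sum_{Y\le y\le Z}|(c*\lambda)(y)|^2\ge\eta\sum_{x\in W}|\lambda(x)|^2
\end{equation}
for all finitely supported $\lambda$ on $W$. If not, then for each large $j$ there is such a function $\lambda_j$ with
\begin{equation*}
\sum_x|\lambda_j(x)|^2=1,\qquad \sum_{Y\le y\le j}|(c*\lambda_j)(y)|^2\le j^{-2}.
\end{equation*}
Let $\|\cdot\|_2$ be the norm of $L^2((0,\infty),dx/x)$. Fix a smooth $\phi$ supported in $[1/2,2]$ with $\|\phi\|_2=1$, and put $C=\|x\phi'\|_2^2$. Consider $h_{j,t}=\lambda_j^t*\phi$, for which $c^t*h_{j,t}=(c*\lambda_j)^t*\phi$. The functions $t\mapsto r^{it}$, $r\in\Q$, are orthonormal for the mean value over $t\in\mathbb{R}$. Therefore the mean values of
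\begin{equation*}
\|h_{j,t}\|_2^2,\qquad\|xh_{j,t}'\|_2^2,\qquad\int_{2Y}^{j/2}|(c^t*h_{j,t})(x)|^2\frac{dx}{x}
\end{equation*}
are $1$, $C$ and at most $j^{-2}$, respectively. Consequently, for some $t=t_j$,
\begin{equation*}
\|xh_{j,t}'\|_2^2+j^2\int_{2Y}^{j/2}|(c^t*h_{j,t})(x)|^2\frac{dx}{x}<(C+2)\|h_{j,t}\|_2^2.
\end{equation*}
The functions $h_{j,t_j}/\|h_{j,t_j}\|_2$ are supported in $[1/(2K),2K]$, and their derivatives are bounded in $L^2$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a continuous $h$ with $\|h\|_2=1$. Passing to a further subsequence, we may assume that $n^{it_j}\to\chi(n)$ for every $n$. Here $\chi$ is completely multiplicative and $|\chi|=1$. In the limit, $(\chi c)*h=0$ on $[2Y,\infty)$. By Lemma \ref{meanper}, $\chi c$ is rational. Multiplying by $\overline{\chi}$, we see that $c$ is rational, contrary to hypothesis. This proves \eqref{lower}.

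Let $V=\Q\cap[Y,Z]$, and define $U\colon\ell^2(W)\to\ell^2(V)$ by $U\lambda=(\overline{c}*\lambda)|_V$. Only the values $c(n)$ with $n\le KZ$ occur, so $U$ is bounded in both the $\ell^1$ and the $\ell^2$ norms. Its adjoint is $U^*\nu=(T\nu)|_W$. By \eqref{lower} and complex conjugation, the operator $P=U^*U$ satisfies $\eta I\le P\le AI$ for some $A>\eta$. Hence
\begin{equation*}
P^{-1}\one_1=\frac1A\sum_{k=0}^\infty\left(I-\frac PA\right)^k\one_1.
\end{equation*}
We now use the usual argument for inverses of band matrices; compare \cite{dms}. The $k$th term of the sum has $\ell^2$ norm at most $(1-\eta/A)^k$. It is supported on the numbers $\prod_{n\le KZ}n^{l_n}$ with integers $|l_n|\le k$, of which there are at most $(2k+1)^{KZ}$. By the Cauchy--Schwarz inequality, the series converges in $\ell^1$. Thus $\rho=UP^{-1}\one_1$ belongs to $\cL$, and $U^*\rho=\one_1$.
\end{proof}

Lemma \ref{exact} gives no useful bound for the partial sums $T_N\rho$. The next lemma supplies one, and it is the only step of the construction that needs the full strength of condition (iv).

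\begin{lemma}\label{control}
Suppose that $a$ is not quasi-rational. Let $K,Y>1$, $\epsilon>0$ and $W=\Q\cap[1/K,K]$. There is a $\nu\in\cL$, supported in $[Y,\infty)$, such that $T\nu=a$ on $W$, and such that for every $N$ there is a $\theta_N\in[0,1]$ with
\begin{equation}\label{theta}
\sup_{x\in W}|T_N\nu(x)-\theta_Na(x)|\le\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{basic} and \ref{exact}, there is a $\rho\in\cL$, supported in $[KY,\infty)$, with $T\rho=\one_1$ on $\Q\cap[K^{-2},K^2]$. Put
\begin{equation*}
C=\sup_N\sum_{K^{-2}\le x\le K^2}|T_N\rho(x)|<\infty,\qquad\eta=\frac{\epsilon}{1+C}.
\end{equation*}

Let $\overline{\mathbb{N}}=\{1,2,\dots,\infty\}$ be the one-point compactification of $\mathbb{N}$, and give $W$ the discrete topology. Let $\mathcal{B}$ be the Banach space of continuous functions on $\overline{\mathbb{N}}\times W$ that vanish at infinity, with the supremum norm. Since $\overline{\mathbb{N}}\times W$ is countable, the dual of $\mathcal{B}$ is $\ell^1(\overline{\mathbb{N}}\times W)$. Let $\mathcal{V}$ consist of the functions $(N,x)\mapsto T_N\omega(x)$, where $\omega$ is finitely supported in $\Q\cap[Y,\infty)$. Each of these is non-zero for only finitely many $x\in W$ and is eventually constant in $N$, so $\mathcal{V}$ is a subspace of $\mathcal{B}$. Let $\mathcal{C}\subset\mathcal{B}$ be the convex hull of the functions $\xi_1,\xi_2,\dots$, where $\xi_m(N,x)$ is $a(x)$ for $N\ge m$ and $0$ for $N<m$.

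We claim that the distance between $\mathcal{V}$ and $\mathcal{C}$ is zero. Otherwise the Hahn--Banach theorem gives functions $\lambda_N$ on $W$, for $N\in\overline{\mathbb{N}}$, with $\sum\|\lambda_N\|<\infty$, which annihilate $\mathcal{V}$ and satisfy
\begin{equation*}
\operatorname{Re}\sum_{m\le N\le\infty}\ \sum_{x\in W}\lambda_N(x)a(x)\ge1\qquad(m=1,2,\dots).
\end{equation*}
Letting $m\to\infty$ shows that $\lambda_\infty\ne0$. Since $T_N\one_y(x)=c_N(y/x)$, the choice $\omega=\one_y$ gives
\begin{equation*}
(\lambda_\infty*c)(y)+\sum_{N=1}^\infty(\lambda_N*c_N)(y)=0\qquad(y\in\Q,\ y\ge Y).
\end{equation*}
By Lemma \ref{basic}(i), applied to $c$, this function is quasi-rational. This contradiction proves the claim.

Hence there are a finitely supported $\omega$ on $\Q\cap[Y,\infty)$ and numbers $\theta_N\in[0,1]$, with $\theta_\infty=1$, such that $|T_N\omega-\theta_Na|\le\eta$ on $W$ for all $N\in\overline{\mathbb{N}}$. The error $E=(a-T\omega)\one_W$ has finite support, and $|E|\le\eta$. By \eqref{commute}, on $W$ we have $T(\rho*E)=E$ and $|T_N(\rho*E)|\le C\eta$. Therefore $\nu=\omega+\rho*E$ has the stated properties.
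\end{proof}

\section{Construction of the analytic kernel}
We first join a sequence of discrete kernels into one continuous kernel. Let $1\ge\sigma_1\ge\sigma_2\ge\cdots$ be positive numbers tending to $0$. Let $\phi_j\ge0$ be a continuous function, supported in $[e^{-\sigma_j},e^{\sigma_j}]$, such that
\begin{equation}\label{moll}
\phi_j(1/x)=\phi_j(x),\qquad\int_0^\infty\phi_j(x)\frac{dx}x=1.
\end{equation}

\begin{lemma}\label{glue}
For $j\ge1$, let $\nu_j\in\cL$ satisfy $T\nu_j=a$ on $\Q\cap W_j$. Suppose that $\nu_j$ is supported in $[Y_j,Z_j]$, where $Y_1\ge1$ and $Y_j\ge e^{2j}Z_{j-1}$ for $j\ge2$. Then there are continuous functions $B$ and $G$ on $(0,\infty)$ such that, for each $k\geq1$ and all large $N$,
\begin{equation}\label{onestage}
T_NB+G=a*\phi_j+(T_N\nu_j)*(\phi_{j+1}-\phi_j)\qquad\text{on }W_k,
\end{equation}
where $j=j(k,N)>k$ tends to infinity with $N$.
\end{lemma}

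\begin{proof}
Put
\begin{equation*}
B=\sum_{i=1}^\infty\nu_i*(\phi_{i+1}-\phi_i),\qquad G=a*\phi_1-\sum_{i=1}^\infty(T\nu_i-a)*(\phi_{i+1}-\phi_i).
\end{equation*}
The $i$th term of the first sum is supported in $[Y_i/e,eZ_i]$, and that of the second vanishes on $W_{i-1}$. So both sums are locally finite, and $B$ and $G$ are continuous.

For $x\in W_k$, the $i$th term of $B(nx)$ vanishes unless $e^{-k-1}Y_i\le n\le e^{k+1}Z_i$. Let $j$ be the largest index with $e^{-k-1}Y_j\le N$, and let $N$ be so large that $j>k$. The terms with $i>j$ do not contribute to $T_NB(x)$. For $i<j$ we have $e^{k+1}Z_i\le e^{k+1-2j}Y_j\le N$, so $T_N$ acts on these terms as $T$ does. By \eqref{commute},
\begin{equation*}
T_NB=\sum_{i<j}(T\nu_i)*(\phi_{i+1}-\phi_i)+(T_N\nu_j)*(\phi_{j+1}-\phi_j)\qquad\text{on }W_k.
\end{equation*}
On $W_k$, the sum defining $G$ may be restricted to $i<j$. Adding $G$ and telescoping gives \eqref{onestage}.
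\end{proof}

Next we make $B$ and $G$ analytic without changing the limit of \eqref{partial}. Lemma \ref{carl} alone would leave a small error, which we remove by repeated use of Lemma \ref{exact}.

\begin{lemma}\label{analytic}
Suppose that $a$ is not rational, and let $B$ and $G$ be continuous on $(0,\infty)$. There are $B^*,G^*\in\cE$ such that, locally uniformly on $(0,\infty)$,
\begin{equation*}
(T_NB^*+G^*)-(T_NB+G)\longrightarrow0\qquad(N\to\infty).
\end{equation*}
\end{lemma}

\begin{proof}
Choose a continuous non-increasing $w>0$ such that $w(\sqrt n)\le2^{-n}/(1+|c(n)|)$ for all $n$. Since $nx\ge\sqrt n$ for $x\in W_k$ and $n\ge e^{2k}$,
\begin{equation}\label{weight}
\sum_{n=1}^\infty|c(n)|\sup_{x\in W_k}w(nx)<\infty\qquad\text{for every }k.
\end{equation}
By Lemma \ref{exact}, for each $j\ge1$ there is a $\rho_j\in\cL$, supported in $[e^{2j+2},\infty)$, with $T\rho_j=\one_1$ on $\Q\cap W_{2j+2}$. Put
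\begin{equation*}
C_j=\sup_N\sum_{x\in\Q\cap W_{2j+2}}|T_N\rho_j(x)|\ge1,\qquad\eta_j=\frac{2^{-j}}{C_j}.
\end{equation*}
We construct $B_j,G_j\in\cE$ for $j\ge0$ so that the remainders
\begin{equation*}
R_j=G-T(B_0-B)-\sum_{1\le i<j}TB_i-\sum_{0\le i<j}G_i\qquad(j\ge1)
\end{equation*}
are continuous and satisfy $|R_j|\le\eta_j$ on $W_{j+1}$.

By Lemma \ref{carl}, choose $B_0$ with $|B_0-B|\le w$. By \eqref{weight}, $T_N(B_0-B)$ converges locally uniformly. A second application of Lemma \ref{carl} gives $G_0$ with $|R_1|\le\eta_1$.

Suppose that $R_j$ has been constructed. Let $\widetilde R$ be continuous, supported in $W_{j+1}$, equal to $R_j$ on $W_j$, and bounded by $\eta_j$. The function $F=\rho_j*\widetilde R$ is continuous, has compact support, and vanishes on $W_j$. By \eqref{commute},
\begin{equation*}
TF=\widetilde R\quad\text{and}\quad|T_NF|\le C_j\eta_j=2^{-j}\qquad\text{on }W_{j+1}.
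\end{equation*}
By Lemma \ref{carl} and \eqref{weight}, there is a $B_j\in\cE$, with $|B_j(e^z)|\le2^{-j}$ for $|z|\le j$, for which $|B_j-F|$ is bounded by so small a multiple of $w$ that
\begin{equation*}
|T_N(B_j-F)|\le\tfrac12\eta_{j+1}\qquad\text{on }W_{j+2},\text{ for all }N\le\infty.
\end{equation*}
Moreover, $T_NB_j$ converges locally uniformly on $(0,\infty)$. The continuous function $R_j-TF$ vanishes on $W_j$. So there is a $G_j\in\cE$, with $|G_j(e^z)|\le2^{-j}$ for $|z|\le j$, such that $|R_j-TF-G_j|\le\frac12\eta_{j+1}$ on $(0,\infty)$. Then $R_{j+1}=R_j-TB_j-G_j$ is bounded by $\eta_{j+1}$ on $W_{j+2}$, which completes the induction.

The sums $B^*=\sum_{j\ge0}B_j$ and $G^*=\sum_{j\ge0}G_j$ belong to $\cE$. On $W_k$ we have $|T_NB_j|\le2^{1-j}$ for all $j\ge k$ and all $N$. Hence, uniformly on $W_k$,
\begin{equation*}
T_N(B^*-B)\longrightarrow T(B_0-B)+\sum_{j=1}^\infty TB_j=G-G^*,
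\end{equation*}
where the last equality holds because $R_j\to0$.
\end{proof}

By Lemma \ref{analytic}, it remains in each theorem to find continuous $B$ and $G$ for which \eqref{partial} has the correct limit. We may then take $\alpha(x)=B^*(x)/x$ and $\delta(x)=G^*(x)/x$.

\begin{proof}[Proof of Theorem \textup{\ref{smooth}}, first assertion]
Take $\nu_j=\rho*(a\one_{W_j})$, where $\rho$ is given by Lemma \ref{exact} with $K=e^{2j}$ and with $Y$ large enough for Lemma \ref{glue}. By \eqref{commute}, $T\nu_j=a$ on $\Q\cap W_j$. Choose $\sigma_j$ so small that
\begin{equation*}
\sigma_j\sup_N\sum_{r\in\Q\cap W_j}|T_N\nu_j(r)|\le\frac1j.
\end{equation*}
Let $f$ be Lipschitz and supported in $W_k$. Then $\int_0^\infty f(x)\phi_j(x/r)\,dx/x$ equals $f(r)+O_f(\sigma_j)$, and it vanishes for $r\notin W_{k+1}$. So \eqref{onestage} gives
\begin{equation*}
\int_0^\infty f(x)\big(T_NB(x)+G(x)\big)\frac{dx}x=\sum_{n=1}^\infty a(n)f(n)+O_{a,f}\left(\sigma_j+\frac1j\right),
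\end{equation*}
and the error tends to $0$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}, completed]
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate, and (ii)$\Rightarrow$(iv) was proved in Section 3. Assume (iv). Choose $\nu_j$ by Lemma \ref{control}, with $K=e^j$, with $\epsilon=1/j$, and with $Y$ large enough for Lemma \ref{glue}.

For fixed $j$, the functions $T_N\nu_j$ have only finitely many distinct restrictions to $W_j$. By \eqref{theta}, each restriction can be written as $\theta a+\omega$, where $0\le\theta\le1$, $\|\omega\|<\infty$ and $|\omega|\le1/j$. Outside some finite set, the total mass of $|\omega|$ is at most $1/j$. We choose $\sigma_j$ so small that no interval $[xe^{-\sigma_j},xe^{\sigma_j}]$ contains two points of this finite set, for any of the finitely many $\omega$. Then
\begin{equation}\label{smallmass}
\sum_{|\log(x/r)|\le\sigma_j}|\omega(r)|\le\frac2j\qquad(x>0).
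\end{equation}

Let $B$ and $G$ be given by Lemma \ref{glue}. Put $\Phi_j(x)=\int_0^x\phi_j(t)\,dt/t$ and $\psi_j=\Phi_{j+1}-\Phi_j$. Then $|\psi_j|\le1$, and $\psi_j$ is supported in $[e^{-\sigma_j},e^{\sigma_j}]$. By \eqref{moll}, $\Phi_j(1)=\frac12$ and $\psi_j(1)=0$.

Fix $[u,v]\subset W_k$, and put $F_N(x)=\int_u^x(T_NB+G)(t)\,dt/t$ for $u\le x\le v$. Integrating \eqref{onestage}, we obtain for large $N$
\begin{equation}\label{FN}
F_N(x)=\sum_{n=1}^\infty a(n)\big(\Phi_j(x/n)-\Phi_j(u/n)\big)+E_N(x)-E_N(u),
\end{equation}
where $E_N=(T_N\nu_j)*\psi_j$. By \eqref{smallmass},
\begin{equation*}
|E_N(x)|\le\frac2j+\sum_{n\le e^{k+1}}|a(n)|\,|\psi_j(x/n)|.
\end{equation*}
The last sum is bounded. For fixed $x$ it vanishes once $j$ is large, and this includes integral $x$ because $\psi_j(1)=0$. It follows from \eqref{FN} that $F_N(x)$ converges boundedly to $M(x)-M(u)$ at every point of $[u,v]$, with $M$ as in Section 3.

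Finally, let $f$ be continuous and of bounded variation on $[u,v]$. After an integration by parts, \eqref{partial} becomes $f(v)F_N(v)-\int_u^vF_N\,df$. By dominated convergence, this tends to
\begin{equation*}
f(v)\big(M(v)-M(u)\big)-\int_u^v\big(M(x)-M(u)\big)\,df(x)=\sump_{u\le n\le v}a(n)f(n).
\end{equation*}
Together with Lemma \ref{analytic}, this proves (iii).
\end{proof}

\section{Bounded integer-valued functions and values at the primes}
The proof of Theorem \ref{integer} adapts two classical devices to the group $\Q$. One is the use of monic polynomials that are small on a proper closed subset of the circle, as in Szeg\H{o}'s theorem \cite{szego} on power series with finitely many distinct coefficients. Following Helson and Lowdenslager \cite{hl}, we use the ordering of the group to say what ``monic'' means. The other is the vanishing of small integer determinants, as in the P\'olya--Carlson theorem \cite{carlson}.

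We recall from \cite[Chapter 1]{rudinfa} that the characters of the Banach algebra $\ell^1(\Q)$ are the maps $\kappa\mapsto\widehat\kappa(\chi)=\sum_r\kappa(r)\chi(r)$, where $\chi$ runs over the compact dual group $\Gamma$ of the discrete group $\Q$. Moreover, $\widehat\kappa=0$ only if $\kappa=0$.

\begin{lemma}\label{monic}
Let $J\ne\{0\}$ be a closed ideal of $\ell^1(\Q)$. There is a finitely supported $F$ with $F(1)=1$ and $F(r)=0$ for $r<1$, whose distance from $J$ is less than $\frac12$.
\end{lemma}

\begin{proof}
If $J=\ell^1(\Q)$, take $F=\one_1$. Otherwise the characters of $\ell^1(\Q)/J$ correspond to the points of a closed set $Z\subset\Gamma$, and $Z\ne\Gamma$. The complement of $Z$ has positive Haar measure, so there is a continuous real function on $\Gamma$ with mean zero that equals $-3$ on $Z$. Approximate it to within $1$ by a real trigonometric polynomial and subtract the mean. This gives a real trigonometric polynomial with no constant term that is at most $-1$ on $Z$. We may write it as $\operatorname{Re}\widehat g$, where $g$ is finitely supported in $r>1$.

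The image of $\exp g$ in $\ell^1(\Q)/J$ has spectral radius at most $1/e$. Hence the distance from $\exp(mg)$ to $J$ is less than $\frac14$ for some positive integer $m$. The function $\exp(mg)$ equals $1$ at $r=1$ and vanishes for $r<1$. Its restriction to a sufficiently large finite set is the required $F$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{integer}} and Corollary \textup{\ref{sets}}]
By Theorem \ref{main} and Lemma \ref{basic}, it suffices to show that a bounded, integer-valued, quasi-rational $a$ is rational. Let $A=\sup|a|$. From \eqref{qr},
\begin{equation*}
|(\lambda*a)(y)|\le A\sum_{N\ge y/K}\|\lambda_N\|\longrightarrow0\qquad(y\to\infty).
\end{equation*}
The functions $\kappa\in\ell^1(\Q)$ with $(\kappa*a)(y)\to0$ as $y\to\infty$ form a closed translation-invariant subspace, and hence a closed ideal $J$. It contains $\lambda\neq0$. Let $F$ be given by Lemma \ref{monic}, and let $F_k$ be its $k$th convolution power. The distance from $F_k$ to $J$ is at most $2^{-k}$, so that
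\begin{equation}\label{smallrow}
\limsup_{y\to\infty}|(F_k*a)(y)|\le2^{-k}A.
\end{equation}

Choose primes $p_1,\dots,p_d$, with $d\ge1$, and an integer $w\ge1$ such that $F$ is supported on $\Omega(w)$, where
\begin{equation*}
\Omega(w):=\{p_1^{l_1}\cdots p_d^{l_d}:\ l_i\in\mathbb{Z},\ |l_i|\le w\}.
\end{equation*}
Put $\Omega=\Omega(2kw)$, $\Omega'=\Omega(kw)$ and $m=|\Omega|=(4kw+1)^d$. Then $|\Omega'|\ge2^{-d}m$. For $y_1,\dots,y_m\in\Q$, consider the integer
\begin{equation*}
\Delta=\det\big(a(y_l/r)\big)_{r\in\Omega,\ 1\le l\le m}.
\end{equation*}
For each $r\in\Omega'$, replace row $r$ by the sum over $r'$ of $F_k(r')$ times the original row $rr'$. Here $rr'\in\Omega$ whenever $F_k(r')\neq0$. Since $F_k(1)=1$ and $F_k(r')=0$ for $r'<1$, this operation is unitriangular with respect to the natural order on $\Omega$, and it does not change $\Delta$. The entries of the new row $r$ are $(F_k*a)(y_l/r)$. By \eqref{smallrow}, they are at most $2^{1-k}A$ in absolute value if all the $y_l$ exceed some $Y(k)$. Hadamard's inequality then gives
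\begin{equation*}
|\Delta|\le\Big(A\sqrt m\ 2^{-(k-1)/2^{d}}\Big)^m.
\end{equation*}
As $m$ grows only polynomially with $k$, we can fix $k$ so that the right side is less than $1$. Then $\Delta=0$ for all $y_1,\dots,y_m>Y(k)$.

Thus the vectors $(a(y/r))_{r\in\Omega}$ with $y>Y(k)$ lie in a hyperplane. In other words, there is a $q\ne0$, supported on $\Omega$, with $(q*a)(y)=0$ for all $y>Y(k)$. After convolving $q$ with $\one_n$ for a common denominator $n$ of $\Omega$, we may assume that $q$ is supported on the integers. Then $q*a$ has finite support, and $a$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{primes}}]
By Theorem \ref{main}, it suffices to derive a contradiction from \eqref{qr}. We may take $K$ to be an integer. Choose $x_0$ such that $\lambda(x_0)\ne0$ and $\lambda(x)=0$ for $x\le x_0/2$. Let $X$ exceed the numerator and the denominator of $x_0$. For a prime $p$ in $(X,2X]$, evaluate \eqref{qr} at $px_0$:
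\begin{equation}\label{atp}
\sum_{n\le K^2p}a(n)\lambda(px_0/n)=\sum_{n\le K^2p}a(n)\sum_{N\ge n}\lambda_N(px_0/n).
\end{equation}
Consider first the terms with $n=kp$. On the left only $k=1$ contributes, and it gives $a(p)\lambda(x_0)$. On the right we have $k\le K^2$ and $N>X$.

If $p\nmid n$, then $p$ is the only prime greater than $X$ that divides the numerator of $px_0/n$. Distinct pairs $(p,n)$ of this kind therefore give distinct points $px_0/n$. All of them lie in the set $\mathcal{Q}_X$ of positive rationals whose numerator, in lowest terms, exceeds $X$. Taking absolute values in \eqref{atp} and summing over $p$, we obtain
\begin{align*}
|\lambda(x_0)|\,\Sigma(X)&\le\bigg(\sum_{N>X}\|\lambda_N\|\bigg)\sum_{k\le K^2}\ \sum_{X<p\le2X}|a(kp)|\\
&\quad+\Big(\max_{n\le2K^2X}|a(n)|\Big)\sum_{x\in\mathcal{Q}_X}\bigg(|\lambda(x)|+\sum_{N=1}^\infty|\lambda_N(x)|\bigg).
\end{align*}
The sum over $N>X$ and the sum over $\mathcal{Q}_X$ are tails of convergent series. By \eqref{primecond}, the right side is $o(\Sigma(X))$ along the given sequence. This contradicts $\lambda(x_0)\ne0$.
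\end{proof}

\section{Final remarks and further questions}
1. Theorems \ref{main} and \ref{smooth} are existence theorems. The kernels depend on many choices, we have no estimate for their growth, and we do not claim that the associated integral transforms are involutions, as the classical ones are. Vorono\"{\i}'s conjecture asks for none of these properties. Our results show that some condition of this kind must be added before \eqref{vf} can force a functional equation for $D(s)$.

\textbf{Question 1:} For which $a$ does \eqref{vf} hold with a kernel $\alpha$ all of whose derivatives have at most polynomial growth at infinity? Is the M\"obius function among them?\\

2. In Lemmas \ref{glue} and \ref{analytic}, the function $\delta$ absorbs whatever each stage of the construction produces outside its own interval. In the classical formulas, $\delta$ is determined by the poles of $D(s)$.

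\textbf{Question 2:} If $a$ is not quasi-rational, can $\delta$ be prescribed in advance? In particular, can one take $\delta(x)=1$ when $a(n)=\Lambda(n)$?\\

3. Integrality enters the proof of Theorem \ref{integer} only when we pass from $|\Delta|<1$ to $\Delta=0$. Szeg\H{o}'s theorem on power series needs only that the coefficients take finitely many values.

\textbf{Question 3:} Does Theorem \ref{integer} hold for every arithmetical function that takes finitely many complex values?

\end{document}
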